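# A short proof of strong well-posedness for the fractional porous medium equation on conical manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roidos and Shao proved that $\partial_tu+(-\Delta)^\sigma(|u|^{m-1}u)=0$ has a unique global strong solution on a compact conical manifold, for every $m>0$ and every bounded initial datum. They also proved continuous dependence, comparison, decay of the $L^p$ norms and conservation of mass. We give a short proof of the whole theorem. The solution is a single limit of Lipschitz ODEs in $L^2$, and its time derivative is obtained by cutting the range of $u$ into layers. The proof uses no nonlinear semigroup theory, no nonlinear elliptic problem and no compact embedding.

## 1. The theorem

A *conical manifold* $(M,g)$ of dimension $n+1\ge2$ is the interior of a compact manifold with boundary $N$, with a smooth metric that equals $dx^2+x^2g_N$ on a collar $(0,1]\times N$. Its volume $|M|$ is finite. All functions below are real. We write $L^p=L^p(M)$, $\langle f_1,f_2\rangle=\int_M f_1f_2$ and $f_+=\max(f,0)$.

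Let $L$ be the Friedrichs extension of $-\Delta_g$ on $C_c^\infty=C_c^\infty(M)$. Its form domain is $H^1_0$, the closure of $C_c^\infty$ in $H^1(M)$. For $0<\sigma\le1$ and $m>0$ put
$$
A=L^\sigma,\quad V=D(A^{1/2}),\quad \mathcal E(f_1,f_2)=\langle A^{1/2}f_1,A^{1/2}f_2\rangle,\quad \Phi(s)=|s|^{m-1}s .
$$
We write $\mathcal E(f)=\mathcal E(f,f)$ and give $V$ the Hilbert norm $(\|f\|_2^2+\mathcal E(f))^{1/2}$. Let $A_1=L_1^\sigma$, where $-L_1$ generates the heat semigroup in $L^1$. The problem is
$$
\partial_tu+A\Phi(u)=0,\qquad u(0)=u_0. \tag{1}
$$

We use the definitions of [RS1, §§5, 7]. A *weak solution* on $[0,T)$ is a function with
$$
u\in C([0,T);L^1)\cap L^\infty(0,T;L^{m+1}),\qquad \Phi(u)\in L^2(0,T;V)\cap L^\infty_{\rm loc}((0,T);V),
$$
such that, for all $\phi\in C^1_c([0,T);C_c^\infty)$,
$$
\int_0^T\mathcal E(\Phi(u),\phi)\,dt=\int_0^T\langle u,\partial_t\phi\rangle\,dt+\langle u_0,\phi(0)\rangle. \tag{2}
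$$
It is *strong* if $\partial_tu$ and $A_1\Phi(u)$ belong to $L^\infty_{\rm loc}((0,T);L^1)$. A *global* solution is a solution for every $T<\infty$.

**Theorem.** *Let $M$ be a conical manifold or, more generally, a Riemannian manifold of finite volume with $1\in H^1_0$. Let $0<\sigma\le1$, $m>0$ and $u_0\in L^\infty$. Then (1) has a global strong solution $u$, and $u$ is the only weak solution on each interval $[0,T)$. If $\hat u$ is the solution with datum $\hat u_0\in L^\infty$, then for all $0\le s\le t$:*

1. $\|u(t)-\hat u(t)\|_1\le\|u_0-\hat u_0\|_1$;
2. *$u_0\le\hat u_0$ implies $u(t)\le\hat u(t)$;*
3. *$\|u(t)\|_p\le\|u(s)\|_p$ for $1\le p\le\infty$;*
4. $\int_Mu(t)=\int_Mu_0$.

The case of conical $M$ and $\sigma<1$ gives the main theorem of Roidos and Shao [RS1, Theorem 1.1].

## 2. Previous proofs and what is new

**Previous work.** The Euclidean theory is due to de Pablo, Quirós, Rodríguez and Vázquez [PQRV].

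On conical manifolds, the proof in [RS1] first replaces $A$ by $(\omega+L)^\sigma$. It solves a nonlinear elliptic problem by the Brezis–Strauss theorem [BS], and then applies the Crandall–Liggett theorem [CL]. It lets $\omega\to0$ using a compact embedding, which comes from the cone calculus and a Rellich theorem for Mellin–Sobolev spaces. Strong solutions are obtained as in [PQRV], from theorems of Bénilan–Crandall [BC] and Bénilan–Gariepy [BG].

The sequel [RS2] treats complete manifolds. It handles the linear operator by subordination, but keeps nonlinear semigroup theory and the strategy of [PQRV] for strong solutions.

Weak solutions are known in much greater generality. Hilbert space methods give them on bounded domains [BSV] and for Dirichlet forms [AMS, §3]. Recently Chang [Ch] proved existence, uniqueness and comparison of weak solutions for general Dirichlet forms, all $m>0$ and data in $L^{m+1}$. That proof already avoids compact embeddings. It uses time discretization, the Minty–Browder theorem in auxiliary uniformly convex spaces, and Minty's trick. Its main theorem places $\partial_tu$ in a dual space, so it does not give strong solutions. Both [RS2] and [Ch] allow infinite volume and unbounded data, which we do not consider.

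**What is new.** Our contribution is the proof, which removes the main general theorem from each stage.

| Task | Earlier tools | Here |
|---|---|---|
| Approximate solutions | Brezis–Strauss, Minty–Browder, or maximal monotone operators | Picard's theorem for ODEs |
| Passage to the limit | Crandall–Liggett and then $\omega\to0$, or convergence of a time discretization | One weak limit, identified by the identity that proves uniqueness |
| Contraction and comparison | Estimates for nonlinear resolvents | The one-line computation (7) |
| $\partial_tu\in L^1$ | Bénilan–Gariepy theorem | Layers and Fatou's lemma |
| Conical geometry | Cone calculus, Mellin–Sobolev spaces | One cutoff function |

No theorem about nonlinear PDEs or monotone operators is quoted. Besides textbook analysis we use two classical linear facts, stated in §3. Uniqueness also holds in a larger class than in [RS1]: it needs neither the $L^{m+1}$ bound nor the local $L^\infty$ bound in $V$.

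**Borrowed ideas.** Our ODE uses the Yosida approximation of the linear operator $A$, and is a form of the viscous regularization studied in [NP]. For related approximations by bounded nonlocal operators, see [TEJ]. The uniqueness argument is Oleinik's (see [Va, §5.3]), with a truncation in the spirit of [BB]. The limit is identified by a variant of Minty's monotonicity argument. In §8, the scaling is from [BC] and the use of time averages is from [PQRV]. All of these steps are proved below. I have not seen the layer argument of §8 used in place of [BG], although truncation itself is a standard device.

## 3. The linear operator

We use the following two facts.

**Beurling–Deny criterion** [FOT, Theorem 1.4.1]. For a self-adjoint operator $B\ge0$ on $L^2$, the following are equivalent:

- (a) $0\le f\le1$ implies $0\le k(k+B)^{-1}f\le1$ for every $k>0$.
- (b) The map $f\mapsto\min(f_+,1)$ preserves the form domain of $B$ and does not increase its quadratic form.
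- (c) The same holds for $f\mapsto\theta(f)$, for every $1$-Lipschitz $\theta$ with $\theta(0)=0$.

**Kato's formula** [Ka]. If $-B$ generates a $C_0$-semigroup of contractions and $0<\sigma<1$, then $B^\sigma$ is the closed operator with resolvent
$$
(k+B^\sigma)^{-1}=\frac{\sin\pi\sigma}{\pi}\int_0^\infty\frac{s^\sigma}{|s^\sigma+ke^{i\pi\sigma}|^2}\,(s+B)^{-1}\,ds,\qquad k>0 .
$$
This is the definition used in [RS1, §4.1]. For self-adjoint $B$ it gives the spectral power.

**Lemma.** *Put $R_k=k(k+A)^{-1}$.*

- **(A1)** *$A1=0$ and $R_k$ preserves positivity. Also $R_k1=1$ and $\int_M R_kf=\int_M f$.*
- **(A2)** *If $f\in V$ and $\theta$ is $1$-Lipschitz with $\theta(0)=0$, then $\theta(f)\in V$ and $\|\theta(f)\|_V\le\|f\|_V$.*
- **(A3)** *$C_c^\infty$ is dense in $V$, and $A_1$ is a closed operator in $L^1$ that extends $A$.*

*Proof.* We first check that $1\in H_0^1$ on a conical manifold. Take a smooth $\chi$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put $\chi_j=\chi(j^{-1}\log(1/x))$ on the collar and $\chi_j=1$ elsewhere. Then $\chi_j\in C_c^\infty$ and $\chi_j\to1$ in $L^2$. Since $n\ge1$,
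$$
\int_M|\nabla\chi_j|^2\le \frac C{j^2}\int_{e^{-2j}}^{e^{-j}}x^{n-2}\,dx\le\frac Cj .
$$
So $1\in H_0^1$. Hence $L1=0$, $A1=0$ and $R_k1=1$. By symmetry, $R_k$ preserves integrals.

The operator $L$ satisfies (b), by the chain rule in $H^1_0$, so its resolvents preserve positivity. By Kato's formula, so does $R_k$. Thus $A$ satisfies (a), and (c) gives (A2).

The space $C_c^\infty$ is dense in $D(L^{1/2})$, which embeds continuously and densely in $V$ by the spectral theorem. Finally, the resolvents of $L_1$ and $L$ agree on $L^2$. By Kato's formula, so do those of $A_1$ and $A$. ∎

From now on we use only (A1)–(A3) and $|M|<\infty$.

## 4. The integrated equation and uniqueness

Call $u:[0,T)\to L^1$ an *integrated solution* if $v=\Phi(u)$ lies in $L^2_{\rm loc}([0,T);V)$ and
$$
\langle u(t)-u_0,\varphi\rangle=-\mathcal E\Big(\int_0^tv\,ds,\ \varphi\Big)\qquad\text{for all }t\in[0,T),\ \varphi\in C_c^\infty. \tag{3}
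$$
Every weak solution is an integrated solution: take $\phi=\zeta(t)\varphi$ in (2) and use the continuity of $u$. Conversely, (3) gives (2) for bounded $u$: take $\varphi=\partial_t\phi(t)$ and integrate by parts in $t$. By (A3), for bounded $u$ equation (3) says that $\int_0^tv\,ds\in D(A)$ and
$$
u(t)=u_0-A\int_0^tv\,ds. \tag{4}
$$

We shall use the following elementary identity three times:
$$
\tfrac{d}{dt}\mathcal E(Z)=2\,\mathcal E(Z,Z')\qquad\text{for }Z\in H^1(0,T;V). \tag{5}
$$

**Uniqueness.** Let $u,\hat u$ be integrated solutions with the same datum. Put $w=u-\hat u$, $q=\Phi(u)-\Phi(\hat u)$ and $Z(t)=\int_0^tq\,ds$. Then $wq\ge0$, and
$$
\langle w(t),\varphi\rangle=-\mathcal E(Z(t),\varphi)\qquad\text{for }\varphi\in C_c^\infty.
$$
Fix $t$ with $q(t)\in V$. We claim that $\varphi=q(t)$ is allowed here.

Choose $\varphi_j\in C_c^\infty$ tending to $q(t)$ in $V$ and almost everywhere. Put $\theta_r(s)=r\tanh(s/r)$ and test with $\theta_r(\varphi_j)\in C_c^\infty$. Let $j\to\infty$ and then $r\to\infty$. In both limits the test functions converge in $L^2$ and are bounded in $V$ by (A2), so they converge weakly in $V$. On the left, use dominated convergence in $j$. Then use monotone convergence in $r$, since $0\le w\,\theta_r(q)\uparrow wq$. This proves the claim.

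By (5), $\frac d{dt}\mathcal E(Z)=-2\int_M wq\le0$ for almost every $t$. Since $Z(0)=0$, we get $\mathcal E(Z(t))=0$ for all $t$. Hence $\langle w(t),\varphi\rangle=0$ for all $\varphi\in C_c^\infty$, and $u(t)=\hat u(t)$.

## 5. An ordinary differential equation

Fix $K>0$ with $|u_0|\le K$. For $k\in\mathbb N$, let $\Phi_k$ be the piecewise linear interpolant of $\Phi$ at the points $iK/k$, $|i|\le k$, extended by constants outside $[-K,K]$. It is Lipschitz and nondecreasing, with $\Phi_k(0)=0$ and $|\Phi_k|\le K^m$. Also $\Phi_k\to\Phi$ uniformly on $[-K,K]$.

The map $f\mapsto k(R_k-I)\Phi_k(f)$ is globally Lipschitz on $L^2$. Picard's theorem therefore gives $u_k\in C^1([0,\infty);L^2)$ with $u_k(0)=u_0$ and
$$
u_k'=k(z_k-v_k)=-Az_k,\qquad\text{where } v_k=\Phi_k(u_k),\quad z_k=R_kv_k. \tag{6}
$$
By Fubini's theorem, $u_k$ has a representative that is locally absolutely continuous in $t$ at almost every point of $M$. So the ordinary chain rule applies in the next two computations.

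**Comparison.** Let $\hat u_k$ solve the same ODE with datum $\hat u_0$. Put $w=u_k-\hat u_k$ and $q=v_k-\hat v_k$. Since $\Phi_k$ is nondecreasing, $1_{\{w>0\}}\,q=q_+$. By (A1), for almost every $t$,
$$
\frac d{dt}\int_Mw_+=k\int_{\{w>0\}}(R_kq-q)\le k\int_M\big(R_k(q_+)-q_+\big)=0. \tag{7}
$$
The constants $\pm K$ solve the ODE, so $|u_k|\le K$. By (A1), also $|z_k|\le K^m$.

**Energy.** Let $\Psi_k(s)=\int_0^s\Phi_k$, so that $0\le\Psi_k\le K^{m+1}$ on $[-K,K]$. By (6),
$$
-\frac d{dt}\int_M\Psi_k(u_k)=\langle Az_k,v_k\rangle=\mathcal E(z_k)+k\|v_k-z_k\|_2^2 .
$$
Therefore
$$
\int_0^\infty\Big(\mathcal E(z_k)+k\|v_k-z_k\|_2^2\Big)\,dt\le C_0:=K^{m+1}|M|. \tag{8}
$$
Thus the linear equation $u_k'=-Az_k$ holds exactly, and the nonlinear relation holds in the limit:
$$
z_k-\Phi(u_k)\to0\quad\text{in }L^2(0,T;L^2)\text{ for every }T<\infty. \tag{9}
$$

## 6. Passage to the limit

By (8) and $|z_k|\le K^m$, a subsequence of $(z_k)$ converges weakly in $L^2(0,T;V)$ for every $T$. Its limit $v$ satisfies
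$$
\int_0^\infty\mathcal E(v)\,dt\le C_0. \tag{10}
$$
Along this subsequence, for every $t\geq 0$ and $\varphi\in V$,
$$
\langle u_k(t)-u_0,\varphi\rangle=-\mathcal E\Big(\int_0^tz_k\,ds,\varphi\Big)\longrightarrow-\mathcal E\Big(\int_0^tv\,ds,\varphi\Big).
$$
Since $|u_k|\le K$ and $V$ is dense in $L^2$, the sequence $u_k(t)$ has a weak limit $u(t)$ in $L^2$ for every $t$. We have $|u(t)|\le K$, and the pair $(u,v)$ satisfies (3) for all $\varphi\in V$. In particular $u$ is weakly continuous in $L^2$, and hence measurable.

It remains to show that $v=\Phi(u)$. Put $Z_k(t)=\int_0^t(z_k-v)\,ds$, so that $u_k-u=-AZ_k$. By (5),
$$
\int_0^T\langle u_k-u,z_k-v\rangle\,dt=-\tfrac12\mathcal E(Z_k(T))\le0 .
$$
Consequently
$$
\int_0^T\!\!\int_M(u_k-u)\big(\Phi(u_k)-\Phi(u)\big)\le\int_0^T\langle u_k-u,\Phi(u_k)-z_k\rangle\,dt+\int_0^T\langle u_k-u,v-\Phi(u)\rangle\,dt .
$$
The first term on the right tends to $0$ by (9). The second tends to $0$ by weak convergence at each $t$ and dominated convergence.

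The integrand on the left is nonnegative, so it tends to $0$ almost everywhere along a further subsequence. Since $\Phi$ is strictly increasing, $u_k\to u$ almost everywhere along that subsequence. Now (9) gives $v=\Phi(u)$. So $u$ is a global integrated solution, and by §4 it does not depend on $K$ or on the subsequence.

## 7. Properties 1–4 and continuity

Given two bounded data, use the same $K$ and a common subsequence. The functional $f\mapsto\int_M f_+$ is convex and continuous on $L^2$, hence weakly lower semicontinuous. So (7) gives the case $s=0$ of
$$
\int_M(u(t)-\hat u(t))_+\le\int_M(u(s)-\hat u(s))_+,\qquad0\le s\le t. \tag{11}
$$
The general case follows by uniqueness, since $u(s+\cdot)$ is an integrated solution with datum $u(s)$.

Properties 1 and 2 follow at once from (11). Property 4 follows from (4) and $A1=0$.

Constants are solutions. Comparing $u$ with $\pm c$ in (11) shows that $\int_M(|u(t)|-c)_+$ is nonincreasing in $t$ for each $c\ge0$. The choices $c=0$ and $c=\|u(s)\|_\infty$ give property 3 for $p=1$ and $p=\infty$. For $1<p<\infty$, integrate in $c$ using
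$$
|a|^p=p(p-1)\int_0^\infty c^{p-2}(|a|-c)_+\,dc .
$$

By property 3 and weak continuity,
$$
\|u(h)-u_0\|_2^2\le2\langle u_0-u(h),u_0\rangle\to0\qquad\text{as }h\downarrow0 .
$$
Property 1 gives $\|u(t+h)-u(t)\|_1\le\|u(h)-u_0\|_1$, so $u\in C([0,\infty);L^1)$. Being bounded, $u$ is also continuous in $L^2$.

## 8. The solution is strong

For $h>0$ write $\delta_hf(t)=(f(t+h)-f(t))/h$. Recall that $v=\Phi(u)$.

**Step 1: an $L^1$ bound.** We show that, for some constant $C_1$,
$$
\limsup_{h\downarrow0}\|\delta_hu(t)\|_1\le C_1/t\qquad\text{for all }t>0. \tag{12}
$$

If $m=1$, then $u(t)=e^{-tA}u_0$ by uniqueness. The spectral theorem gives (12) with $C_1=|M|^{1/2}\|u_0\|_2$.

If $m\ne1$, choose $c>0$ with $c^{m-1}=1+h/t$. By (4), $s\mapsto c\,u(c^{m-1}s)$ is the solution with datum $cu_0$. Properties 1 and 3 give
$$
\|u(t+h)-u(t)\|_1\le|c-1|\,\|u(t+h)\|_1+\|c\,u(t+h)-u(t)\|_1\le2|c-1|\,\|u_0\|_1 .
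$$
This gives (12) with $C_1=2\|u_0\|_1/|m-1|$.

**Step 2: an energy bound.** Put $Y_h(t)=\frac1h\int_t^{t+h}v\,ds$. Then $Y_h'=\delta_hv$, and $AY_h=-\delta_hu$ by (4). So (5) gives
$$
\tfrac d{dt}\mathcal E(Y_h)=-2\langle\delta_hu,\delta_hv\rangle\le0 .
$$
By Jensen's inequality and (10), the nonincreasing function $\mathcal E(Y_h)$ has integral at most $C_0$ over $(0,\infty)$. Hence
$$
2\int_t^\infty\langle\delta_hu,\delta_hv\rangle\,ds\le\mathcal E(Y_h(t))\le C_0/t. \tag{13}
$$
For almost every $t$ we have $Y_h(t)\to v(t)$ in $V$ as $h\downarrow0$, so $\mathcal E(v(t))\le C_0/t$. Together with §§6–7, this shows that $u$ is a weak solution.

**Step 3: layers.** For $j\ge1$ put
$$
E_j=\{s\in\mathbb R:2^{-j}K<|s|\le2^{1-j}K\},\qquad G_j(a)=\int_0^a1_{E_j}(s)\,ds,\qquad c_j=\inf_{E_j}\Phi'>0 .
$$
The sets $E_j$ partition $[-K,K]\setminus\{0\}$. So for $a,b\in[-K,K]$,
$$
\sum_jG_j(a)=a,\qquad\sum_j|G_j(a)-G_j(b)|=|a-b|,\qquad c_j|G_j(a)-G_j(b)|\le|\Phi(a)-\Phi(b)|. \tag{14}
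$$
The last two relations give the pointwise bound
$$
c_j\,|\delta_hG_j(u)|^2\le\delta_hu\;\delta_hv .
$$
By (13), for fixed $j$ and $\tau>0$ the difference quotients of $G_j(u)$ are bounded in $L^2(\tau,\infty;L^2)$. Hence the continuous curve $G_j(u)$ lies in $H^1_{\rm loc}((0,\infty);L^2)$. Call its derivative $f_j$.

For almost every $t$ and all $j$, we have $\delta_hG_j(u)(t)\to f_j(t)$ in $L^2$, and hence in $L^1$. Fatou's lemma for series, (14) and (12) give
$$
\sum_j\|f_j(t)\|_1\le\liminf_{h\downarrow0}\sum_j\|\delta_hG_j(u)(t)\|_1=\liminf_{h\downarrow0}\|\delta_hu(t)\|_1\le\frac{C_1}t .
$$
For $0<s<t$ we may therefore sum the identities $G_j(u(t))-G_j(u(s))=\int_s^tf_j$ in $L^1$. This yields $u(t)-u(s)=\int_s^t\sum_jf_j$. Thus $\partial_tu=\sum_jf_j$, and
$$
\|\partial_tu(t)\|_1\le C_1/t\qquad\text{for almost every }t>0 .
$$

**Step 4: the equation in $L^1$.** For almost every $t$ we now have
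$$
Y_h(t)\to v(t)\quad\text{and}\quad AY_h(t)=-\delta_hu(t)\to-\partial_tu(t)\qquad\text{in }L^1 .
$$
Since $A_1$ is closed and extends $A$, it follows that $v(t)\in D(A_1)$ and $A_1v(t)=-\partial_tu(t)$. So both $\partial_tu$ and $A_1\Phi(u)$ lie in $L^\infty_{\rm loc}((0,\infty);L^1)$, and $u$ is a global strong solution. The theorem is proved. ∎

**Remark.** The cutoff in §3 needs only two bounds on the collar: $|\nabla x|\le C$, and a volume element at most $Cx\,dx\,d{\rm vol}_N$. So the theorem also covers cusps $dx^2+x^{2\alpha}g_N$ with $\alpha\ge1$, and edges $dx^2+x^2g_F+g_Y$ with $N=F\times Y$ and $\dim F\ge1$. Such extensions were announced as future work in [RS1].

## References

[AMS] L. Ambrosio, A. Mondino, G. Savaré, *Nonlinear diffusion equations and curvature conditions in metric measure spaces*, Mem. Amer. Math. Soc. 262 (2019).

[BB] H. Brezis, F. E. Browder, *A property of Sobolev spaces*, Comm. Partial Differential Equations 4 (1979), 1077–1083.

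[BC] Ph. Bénilan, M. G. Crandall, *Regularizing effects of homogeneous evolution equations*, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23–39.

[BG] Ph. Bénilan, R. Gariepy, *Strong solutions in $L^1$ of degenerate parabolic equations*, J. Differential Equations 119 (1995), 473–502.

[BS] H. Brezis, W. A. Strauss, *Semi-linear second-order elliptic equations in $L^1$*, J. Math. Soc. Japan 25 (1973), 565–590.

[BSV] M. Bonforte, Y. Sire, J. L. Vázquez, *Existence, uniqueness and asymptotic behaviour for fractional porous medium equations on bounded domains*, arXiv:1404.6195.

[Ch] D. Chang, *On the well-posedness of porous medium equations on general metric measure spaces*, arXiv:2607.20894.

[CL] M. G. Crandall, T. M. Liggett, *Generation of semi-groups of nonlinear transformations on general Banach spaces*, Amer. J. Math. 93 (1971), 265–298.

[FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

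[Ka] T. Kato, *Note on fractional powers of linear operators*, Proc. Japan Acad. 36 (1960), 94–96.

[NP] A. Novick-Cohen, R. L. Pego, *Stable patterns in a viscous diffusion equation*, Trans. Amer. Math. Soc. 324 (1991), 331–351.

[PQRV] A. de Pablo, F. Quirós, A. Rodríguez, J. L. Vázquez, *A general fractional porous medium equation*, Comm. Pure Appl. Math. 65 (2012), 1242–1284.

[RS1] N. Roidos, Y. Shao, *The fractional porous medium equation on manifolds with conical singularities II*, arXiv:1908.07138.

[RS2] N. Roidos, Y. Shao, *Functional inequalities involving nonlocal operators on complete Riemannian manifolds and their applications to the fractional porous medium equation*, arXiv:2009.06744.

[TEJ] F. del Teso, J. Endal, E. R. Jakobsen, *Uniqueness and properties of distributional solutions of nonlocal equations of porous medium type*, arXiv:1507.04659.

[Va] J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford Univ. Press, 2007.
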